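\documentclass[aps,onecolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage[margin=1in]{geometry}
\newcommand{\td}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{When the null energy condition bounds the ADM mass, and when it does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Li and Cai conjectured that the null energy condition implies
$3M\geq\kappa\mathcal{A}/4\pi+\sqrt{\mathcal{A}/4\pi}$ for a black hole of ADM mass $M$, area $\mathcal{A}$ and surface gravity $\kappa$. They proved it for static spherical black holes. In that case we prove the stronger bound $M\geq\kappa\mathcal{A}/4\pi$, and we show that this bound and the Penrose inequality determine exactly which triples $(M,\mathcal{A},\kappa)$ occur. We then prove the conjectured inequality, with rigidity, for static or rotating black holes without spherical symmetry, provided that a certain distance function from the horizon is smooth. This hypothesis holds for all black holes close to a nonextremal spherical one. Finally, we disprove the dynamical version of the conjecture: at fixed mass and area the surface gravity is unbounded, even under the weak and strong energy conditions.
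\end{abstract}

\maketitle

\section{Motivation}
The Penrose inequality bounds the ADM mass $M$ from below by the horizon area $\mathcal{A}$. In units $G=c=1$ it reads
\begin{equation}\label{penrose}
  2M\geq r_h\,,\qquad r_h:=\sqrt{\mathcal{A}/4\pi}\,.
\end{equation}
For static black holes it is known under the weak energy condition (WEC)~\cite{HI,Bray} and under the strong energy condition (SEC)~\cite{Harvie}. A proof for general initial data with the dominant energy condition (DEC) has recently been announced~\cite{OpenAI}. Much less is known under the \textit{null energy condition} (NEC), which is weaker than all three and is the only one obeyed by many black holes with scalar hair. Yang, Li and Cai~\cite{YLC} conjectured that the NEC implies both~\eqref{penrose} and
\begin{equation}\label{ylc}
  3M\geq\frac{\kappa\mathcal{A}}{4\pi}+r_h\,,
\end{equation}
where $\kappa$ is the surface gravity. Their first conjecture concerns black holes that are static, or stationary and axisymmetric with a $t$--$\phi$ reflection isometry. They proved it in the static spherically symmetric case. Their second conjecture extends both inequalities to trapping horizons, and they checked it for generalized Vaidya metrics. Later studies of~\eqref{ylc}~\cite{KLY,LLY} obtain further results from additional energy conditions. Three questions remain. Are~\eqref{penrose} and~\eqref{ylc} the best bounds that the NEC gives? Can~\eqref{ylc} be proved without spherical symmetry? Does it survive in a dynamical spacetime?

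A hint on the first question comes from the Kerr-Newman black hole with horizon radii $r_\pm$, for which
\begin{equation}
  M-\frac{\kappa\mathcal{A}}{4\pi}=r_-\geq0\,.
\end{equation}
Here~\eqref{ylc} is the sum of~\eqref{penrose} and a simpler inequality. Our first result says that the same is true of every static spherical black hole obeying the NEC, and that no further improvement is possible.

\begin{theorem}\label{thm1}
A static, spherically symmetric, asymptotically flat black hole that satisfies Einstein's equation and the NEC obeys
\begin{equation}\label{smarr}
  M\geq\frac{\kappa\mathcal{A}}{4\pi}\,,
\end{equation}
with equality only if its exterior is Schwarzschild. Conversely, let $M>0$, $\mathcal{A}>0$ and $\kappa\geq0$ satisfy~\eqref{penrose} and~\eqref{smarr} strictly. Then they are the mass, area and surface gravity of a smooth black hole exterior of this kind.
\end{theorem}

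For the second question we consider four-dimensional metrics
\begin{equation}\label{metric}
  \mathbf{g}=-N^2\td t^2+g_{ij}(\td x^i-\omega\eta^i\td t)(\td x^j-\omega\eta^j\td t)
\end{equation}
with time-independent coefficients. In the static case $\omega=0$, and no spatial symmetry is assumed. In the rotating case $\eta=\partial_\phi$ is a hypersurface-orthogonal Killing field of $g$ that preserves $N$ and $\omega$. The slice $(E,g)$ is complete and connected, and its boundary is the bifurcation surface $\mathcal{H}$, a minimal surface of topology $S^2$. Both $g$ and $N$ are smooth up to $\mathcal{H}$. We have $N>0$ in the interior, while $N=0$ and $|\nabla N|=\kappa>0$ on $\mathcal{H}$. There is one end, on which
\begin{equation}\label{af}
  g_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O(|x|^{-1-\alpha})\,,\qquad
  N=1-\frac{M}{|x|}+O(|x|^{-1-\alpha})\,.
\end{equation}
Here $0<\alpha\leq1$, and the expansions may be differentiated twice. We call the exterior \textit{regularly foliated} if there is a smooth function $\sigma$ on $E$ with
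\begin{equation}\label{eikonal}
  |\nabla\sigma|=N\,,\qquad \sigma|_{\mathcal{H}}=0\,,\qquad \sigma\to\infty\ \text{ as }|x|\to\infty\,.
\end{equation}
Equivalently, the distance from the horizon in the conformal metric $N^2g$ is smooth.

\begin{theorem}\label{thm2}
A regularly foliated black hole of the form~\eqref{metric} that satisfies Einstein's equation and the NEC obeys~\eqref{ylc}. Equality holds only if its exterior is Schwarzschild.
\end{theorem}

Three comments place these statements. First, the bound~\eqref{smarr} was previously known under stronger energy conditions. With the SEC it follows from the Komar mass formula~\cite{BCH}. Heusler~\cite{Heusler} proved it in spherical symmetry with the DEC, by an argument that needs only the WEC. Both proofs use a mass function that is not monotone under the NEC. Second, Theorem~\ref{thm1} strictly improves~\eqref{ylc} for every spherical black hole other than Schwarzschild. The upper bound on $\kappa$ is lowered by a factor that tends to $3$ as $r_h/M\to0$. Third, regular foliation is a global regularity assumption, comparable to the smooth flow in Geroch's argument~\cite{Geroch}. It imposes no symmetry and no curvature sign. Every nonextremal spherical black hole satisfies it, and so do all nearby black holes (Corollary~\ref{cor1}). To our knowledge, Theorem~\ref{thm2} is the first derivation of~\eqref{ylc} from the NEC beyond spherical symmetry. The third question has a negative answer, given in Sec.~\ref{dyn}.

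\section{Optimal bounds in the static spherically symmetric case}\label{sph}
We work in the setting of Ref.~\cite{YLC}. The metric is $-fe^{-\chi}\td t^2+\td r^2/f+r^2\td\Omega^2$, where $f$ and $\chi$ are smooth on $[r_h,\infty)$, $f(r_h)=0$, and $f>0$ for $r>r_h$. At infinity $f=1-2M/r+O(r^{-1-\alpha})$ and $\chi=O(r^{-1-\alpha})$, and these expansions may be differentiated. As radial coordinate we take the affine parameter $s$ of radial light rays, fixed by $\td s=e^{-\chi/2}\td r$ and $s-r\to0$ at infinity. Then
\begin{equation}\label{smetric}
  \mathbf{g}=-N^2\td t^2+\frac{\td s^2}{N^2}+r(s)^2\td\Omega^2\,,\qquad N^2=fe^{-\chi}\,.
\end{equation}
Let the horizon be at $s=\ell$, and let a prime denote $\td/\td s$ in this section. Define
\begin{equation}\label{defQ}
  Q=\frac{r^4}{2}\Big(\frac{N^2}{r^2}\Big)'\,.
\end{equation}
The quasi-local mass of Ref.~\cite{YLC} is $(Q+r)/3$. We shall use $Q+s$ instead. For ${T^\mu}_\nu=\mathrm{diag}[-\rho,p_r,p_T,p_T]$, Einstein's equation gives
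\begin{equation}
  8\pi(\rho+p_r)=-\frac{2N^2r''}{r}\,,\qquad 8\pi(\rho+p_T)=\frac{Q'+1}{r^2}\,.
\end{equation}
The NEC is therefore equivalent to
\begin{equation}\label{nec1}
  r''\leq0\,,\qquad (Q+s)'\geq0\,.
\end{equation}
At the horizon $(N^2)'=2\kappa$, so $Q(\ell)=q:=\kappa\mathcal{A}/4\pi$. At infinity $r'\to1$ and $Q+s\to3M$. It follows that
\begin{equation}\label{mono1}
  r'\geq1\,,\qquad r\leq s\,,\qquad q+\ell\leq Q+s\leq3M\,.
\end{equation}
In particular $\ell\geq r_h>0$.

To prove~\eqref{smarr}, let $\langle\,\cdot\,\rangle$ denote the average over $[\ell,\infty)$ with weight $r^{-4}\td s$. The function $N^2/r^2$ vanishes at both ends, so~\eqref{defQ} gives $\langle Q\rangle=0$. Averaging the last relation in~\eqref{mono1}, we get
\begin{equation}\label{avg1}
  q+\ell\leq\langle s\rangle\leq3M\,.
\end{equation}
Next, $s/r$ is nonincreasing because $r'\geq1\geq r/s$. Let $c$ be the value of $(s/r)^4$ at $s=3\ell/2$. Then $(s-3\ell/2)[(s/r)^4-c]\leq0$, a sign-change argument of the type used in Ref.~\cite{YLC}. Hence
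\begin{equation}\label{avg2}
  \int_\ell^\infty\frac{s-3\ell/2}{r^4}\,\td s\leq c\int_\ell^\infty\frac{s-3\ell/2}{s^4}\,\td s=0\,,
\end{equation}
which says that $\ell\geq2\langle s\rangle/3$. Together with~\eqref{avg1} this gives
\begin{equation}
  q\leq\langle s\rangle-\ell\leq\frac{\langle s\rangle}{3}\leq M\,.
\end{equation}
If $q=M$, then~\eqref{avg1} and~\eqref{avg2} are equalities. This forces $Q+s=3M$ and makes $s/r$ constant, so $r=s$. Integrating~\eqref{defQ} from infinity then gives $N^2=1-2M/r$.

We now prove the converse. Let $0\leq q<M$ and $0<r_h<2M$ be given, and fix $\epsilon>0$ with $2\epsilon<\min(M-q,\,2M-r_h)$. Choose a smooth function $\beta_0$ on $[0,\infty)$ with $\beta_0(0)=1$, with $\beta_0''>0$ on $[0,1)$, and with $\beta_0=0$ on $[1,\infty)$. For $|\ell-2M|\leq\epsilon$ and $0<\delta<\epsilon$, put $\beta(s)=\beta_0((s-\ell)/\delta)$ and
\begin{equation}\label{example}
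  r=s-(\ell-r_h)\beta\,,\qquad Q=q\beta+(3M-s)(1-\beta)\,,\qquad
  N^2=2r^2\int_\ell^s\frac{Q}{r^4}\,\td s\,.
\end{equation}
We have $\ell>r_h$, and $3M-s>q$ in the layer $\ell\leq s\leq\ell+\delta$. Therefore
\begin{equation}
  r''=-(\ell-r_h)\beta''\leq0\,,\qquad Q'+1=\beta-(3M-s-q)\beta'\geq0\,,
\end{equation}
so~\eqref{nec1} holds. The integrand $Q/r^4$ is bounded in the layer, uniformly in $\ell$ and $\delta$. Thus
\begin{equation}
  I(\ell):=\int_\ell^\infty\frac{Q}{r^4}\,\td s=\frac{2M-\ell}{2\ell^3}+O(\delta)\,.
\end{equation}
For small $\delta$ the continuous function $I$ changes sign on $[2M-\epsilon,2M+\epsilon]$, and we choose $\ell$ with $I(\ell)=0$. The function $Q$ is positive on $(\ell,3M)$ and negative beyond, so $N^2>0$ for all $s>\ell$. Outside the layer, $I(\ell)=0$ gives $N^2=1-2M/r$. At $s=\ell$ we have $r=r_h$ and $\kappa=q/r_h^2$, and the metric is regular there in Eddington-Finkelstein coordinates. This completes the proof of Theorem~\ref{thm1}.

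By Ref.~\cite{YLC}, the inequality~\eqref{penrose} is also strict except for Schwarzschild. The values allowed by the NEC are therefore exactly
\begin{equation}
  \{\,0\leq q<M,\ 0<r_h<2M\,\}\ \cup\ \{\,q=M,\ r_h=2M\,\}\,.
\end{equation}

Some of the examples~\eqref{example} violate both the WEC and the SEC. The WEC implies $q\leq r_h/2$~\cite{Visser}, so it fails when $q>r_h/2$. The SEC implies that the Komar mass $r^2(N^2)'/2=Q+N^2rr'$ never exceeds $M$. Fix $r_h$ and $M$, and let $q\geq M/2$. At $s=\ell+\delta/2$ we have $Q\geq q$, $N^2\geq c_1\delta$ and $r'\geq c_2/\delta$, where $c_1,c_2>0$ do not depend on $q$ or $\delta$. Hence the SEC also fails when $q$ is close to $M$.

\section{Proof without spherical symmetry}\label{gen}
We first express the NEC on the slice $E$. Let $\Ric$, $\nabla$ and $\Delta$ refer to $g$, and set
\begin{equation}\label{defS}
  \mathcal{S}=N\Ric-\nabla^2N+(\Delta N)\,g\,.
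\end{equation}
Let $n=(\partial_t+\omega\eta)/N$ be the unit normal of $E$. In the rotating case put $Y=|\eta|$, $e_\phi=\eta/Y$ and $a=Y\td\omega/(2N)$. In the static case put $a=0$. The extrinsic curvature of $E$ is $K=e_\phi\otimes a+a\otimes e_\phi$. It is traceless and satisfies $\mathcal{L}_nK=4a\otimes a$. The $3+1$ decomposition of the spacetime Ricci tensor reads
\begin{equation}
  \mathbf{R}_{nn}=\frac{\Delta N}{N}-|K|^2\,,\qquad
  \mathbf{R}_{ij}=\Ric_{ij}-\frac{\nabla_i\nabla_jN}{N}+\mathcal{L}_nK_{ij}-2K_{ik}{K^k}_j\,.
\end{equation}
For a unit vector $e$ tangent to $E$, Einstein's equation then gives
\begin{equation}\label{substatic}
  \frac{\mathcal{S}(e,e)}{N}=8\pi\big[T(n,n)+T(e,e)\big]
  +2\big[|a|^2-(a\cdot e)^2\big]+2|a|^2(e_\phi\cdot e)^2\,.
\end{equation}
The first bracket is the mean of $T(k,k)$ over the two null vectors $k=n\pm e$. Thus the NEC implies $\mathcal{S}\geq0$ for static and rotating black holes alike. Triples $(E,g,N)$ with $\mathcal{S}\geq0$ are called substatic.

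We shall use the following theorem of Borghini and Fogagnolo (Theorem~A and Corollary~1.1 of Ref.~\cite{BF}). Let $(E,g,N)$ be a complete three-dimensional substatic triple with one asymptotically flat end. Let its boundary $\mathcal{H}$ be compact and minimal, with $N=0$ and $\nabla N\neq0$ there. Then every bounded domain $D$ with smooth boundary $\mathcal{H}\sqcup\Sigma$ satisfies
\begin{equation}\label{iso}
  |\Sigma|^{3/2}-|\mathcal{H}|^{3/2}\geq3\sqrt{4\pi}\int_DN\,\td V\,.
\end{equation}
If equality holds, then $g=\td r^2/N^2+(r/r_h)^2g_{\mathcal{H}}$ on $[r_h,\infty)\times\mathcal{H}$, with $N=N(r)$.

Now let $\sigma$ solve~\eqref{eikonal}. It has no interior critical point, so it is positive in the interior and its gradient lines come from $\mathcal{H}$. Hence it is the distance from $\mathcal{H}$ in the metric $N^2g$, and~\eqref{af} gives $\sigma/|x|\to1$. Near the horizon $\sigma=\kappa d^2/2+O(d^3)$, where $d$ is the $g$-distance from $\mathcal{H}$. So $\sqrt{\sigma}$ is smooth with nonzero gradient up to $\mathcal{H}$. The level sets $\Sigma_\sigma$ are therefore spheres, and they converge smoothly to $\mathcal{H}$ as $\sigma\to0$. We denote their outward unit normal, second fundamental form, mean curvature and Gauss curvature by $\nu$, $h$, $H$ and $K_\Sigma$.

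To prove Theorem~\ref{thm2}, we write $\varrho=r_h+\sigma$ and introduce the quasi-local mass
\begin{equation}\label{defm}
  m(\sigma)=\frac{\varrho}{3}+\frac{1}{24\pi}\int_{\Sigma_\sigma}(2\partial_\nu N-NH)\,\td A\,.
\end{equation}
In spherical symmetry the second term is $Q/3$. At the horizon $N=0$ and $\partial_\nu N=\kappa$, so
\begin{equation}\label{m0}
  3m(0)=\frac{\kappa\mathcal{A}}{4\pi}+r_h\,.
\end{equation}
It suffices to show that $m$ is nondecreasing and that $m\leq M$. The integral of $NH$ is usually studied along inverse mean curvature flow~\cite{BHW,Harvie}, where one needs separate control of $\Delta N$. Our leaves move with normal speed $1/N$. With this speed, the Gauss-Bonnet theorem can be used as in Ref.~\cite{Geroch}, and no sign of $\Delta N$ is needed.

\textit{Monotonicity.} For a normal speed $\varphi$ we have $\partial_\sigma\td A=\varphi H\td A$ and $\partial_\sigma H=-\Delta_\Sigma\varphi-(|h|^2+\Ric_{\nu\nu})\varphi$. By the divergence theorem, the derivative of $\int\partial_\nu N\,\td A$ is $\int\varphi\Delta N\,\td A$. An integration by parts gives
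\begin{equation}\label{var}
  \frac{\td}{\td\sigma}\int_{\Sigma_\sigma}(2\partial_\nu N-NH)\,\td A
  =\int_{\Sigma_\sigma}\varphi\Big[2\Delta N+\Delta_\Sigma N-H\partial_\nu N
  +N\big(\Ric_{\nu\nu}+|h|^2-H^2\big)\Big]\td A\,.
\end{equation}
The Gauss equation reads $\tr_\Sigma\Ric=2K_\Sigma+\Ric_{\nu\nu}+|h|^2-H^2$, and $\tr_\Sigma\nabla^2N=\Delta_\Sigma N+H\partial_\nu N$. The tangential trace of~\eqref{defS} is therefore
\begin{equation}\label{trS}
  \tr_\Sigma\mathcal{S}=2NK_\Sigma+N\big(\Ric_{\nu\nu}+|h|^2-H^2\big)
  -\Delta_\Sigma N-H\partial_\nu N+2\Delta N\,.
\end{equation}
So the square bracket in~\eqref{var} equals $\tr_\Sigma\mathcal{S}-2NK_\Sigma+2\Delta_\Sigma N$. For $\varphi=1/N$ the term with $K_\Sigma$ integrates to $-8\pi$, and its contribution to $\td m/\td\sigma$ cancels that of $\varrho/3$. Integrating the last term by parts, we find
\begin{equation}\label{dm}
  \frac{\td m}{\td\sigma}=\frac{1}{24\pi}\int_{\Sigma_\sigma}
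  \Big(\frac{\tr_\Sigma\mathcal{S}}{N}+2|\nabla_\Sigma\ln N|^2\Big)\td A\geq0\,.
\end{equation}

\textit{Comparison with the ADM mass.} We do not evaluate $m$ at infinity. Instead we bound $B(\sigma)=\int_{\Sigma_\sigma}N^2\td A$ from both sides. By~\eqref{af}, $\Delta N$ is integrable and $\int_{\Sigma_\sigma}\partial_\nu N\,\td A\to4\pi M$. Hence
\begin{equation}
  \frac{\td B}{\td\sigma}=\int_{\Sigma_\sigma}(2\partial_\nu N+NH)\,\td A
  =8\pi(\varrho-3m+2M)+o(1)\,.
\end{equation}
Fix $\sigma_1\geq0$. Since $m(\sigma)\geq m(\sigma_1)$ for $\sigma\geq\sigma_1$, integration gives
$B\leq4\pi\varrho^2+8\pi[2M-3m(\sigma_1)]\varrho+o(\varrho)$.
On $\Sigma_\sigma$ we have $N^2=1-2M/\varrho+o(1/\varrho)$ uniformly. It follows that
\begin{equation}\label{upper}
  \sqrt{|\Sigma_\sigma|/4\pi}\leq\varrho+3[M-m(\sigma_1)]+o(1)\,,\qquad\sigma\to\infty\,.
\end{equation}
For the lower bound, define a volume radius $r_V(\sigma)$ by
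\begin{equation}
  r_V^3=r_h^3+\frac{3}{4\pi}\int_{D_\sigma}N\,\td V\,,
\end{equation}
where $D_\sigma$ is the region between $\mathcal{H}$ and $\Sigma_\sigma$. The inequality~\eqref{iso} says that $|\Sigma_\sigma|\geq4\pi r_V^2$. The speed $1/N$ cancels the weight $N$, so
\begin{equation}\label{lower}
  \frac{\td r_V}{\td\sigma}=\frac{|\Sigma_\sigma|}{4\pi r_V^2}\geq1\,,
  \qquad\text{and hence}\qquad
  \sqrt{|\Sigma_\sigma|/4\pi}\geq r_V\geq\varrho\,.
\end{equation}
Comparing~\eqref{upper} with~\eqref{lower} gives $m(\sigma_1)\leq M$. By~\eqref{m0}, this proves~\eqref{ylc}.

\textit{Rigidity.} Suppose $m(0)=M$. Then $m\equiv M$, and~\eqref{dm} gives $\tr_\Sigma\mathcal{S}=0$. The function $r_V-\varrho$ starts at zero and is nondecreasing, and by~\eqref{upper} its limit is at most zero. So it vanishes, and~\eqref{iso} is an equality for every leaf. Thus $g=\td r^2/N(r)^2+(r/r_h)^2g_{\mathcal{H}}$ with $r=\varrho$. For such a metric, all terms in~\eqref{trS} other than $2NK_\Sigma$ depend on $r$ alone. Hence $K_\Sigma$ does too, and $g_{\mathcal{H}}$ is round. Now $m\equiv M$ reads $Q+r=3M$, which gives $N^2=1-2M/r$. Therefore $\mathcal{S}=0$, and~\eqref{substatic} gives $a=0$. This completes the proof of Theorem~\ref{thm2}.

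Near spherical symmetry the foliation hypothesis is automatic.

\begin{corollary}\label{cor1}
Let $(g_0,N_0)$ be the exterior of a static spherical black hole with $\kappa>0$, for example Schwarzschild. Consider a black hole~\eqref{metric} on the same manifold, and suppose that
\[
  \sup_E\ \sum_{j=0}^4 r^{1+j}\Big(|\nabla_0^j(g-g_0)|+|\nabla_0^j(N-N_0)|\Big)
\]
is sufficiently small, where $r$ and $\nabla_0$ refer to $g_0$. Then it is regularly foliated. In particular, it obeys~\eqref{ylc} if it satisfies Einstein's equation and the NEC.
\end{corollary}

We construct $\sigma$ by characteristics. Extend $g$ and $N$ slightly across $\mathcal{H}$, and consider the flow of the Hamiltonian $(|p|_g^2-N^2)/2$. Every point of $Z=\{x\in\mathcal{H},\,p=0\}$ is an equilibrium. The linearized flow there is $\delta\dot x=\delta p$, $\delta\dot p=\kappa^2(\nu\cdot\delta x)\nu$. Its only eigenvalue with positive real part is $\kappa$, with eigenvector $(\nu,\kappa\nu)$. By the unstable manifold theorem with parameters, the unstable curves of the points of $Z$ form a smooth invariant three-manifold $\Lambda$ in the zero energy level. Compact parts of $\Lambda$ depend continuously on $(g,N)$ in the $C^1$ topology. Under the backward flow, tangent vectors of $\Lambda$ converge to tangent vectors of $Z$, on which the symplectic form vanishes. So $\Lambda$ is Lagrangian.

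For $(g_0,N_0)$, the outgoing half of $\Lambda$ is the graph of $\td s$ over $E$, with $s$ as in~\eqref{smetric}. Fix a large $L$. For nearby $(g,N)$, an initial part of $\Lambda$ is then the graph of a closed one-form over the simply connected region $r\leq2L$. This form is $\td\sigma$, where $\sigma$ is smooth, vanishes on $\mathcal{H}$, satisfies $|\nabla\sigma|=N$, and is $C^2$-close to $s-\ell$.

It remains to continue $\sigma$ to infinity along the geodesics $x(\tau,\vartheta)$ of $N^2g$ that are normal to a level set near $r=L$. Here $\tau$ is arc length and $\vartheta\in S^2$. The Christoffel symbols of $N^2g$ are $O(|x|^{-2})$ and their derivatives are $O(|x|^{-3})$. Integrating the geodesic equation and its linearization shows that $\dot x$ and $\partial_\vartheta\dot x$ change by only $O(1/L)$ over $0\leq\tau<\infty$. For large $L$ and a small perturbation, the differential of the map $(L+\tau)\vartheta\mapsto x(\tau,\vartheta)$ is thus uniformly close to the identity. The map is therefore a diffeomorphism onto the exterior of the level set, and $\tau$ plus a constant continues $\sigma$ smoothly. This proves Corollary~\ref{cor1}.

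Theorem~\ref{thm2} covers black holes that have no spatial symmetry and obey neither the WEC nor the SEC. Indeed, take an example~\eqref{example} that violates both. The NEC is strict in the interior of its layer, so it survives every sufficiently small static perturbation supported there. We also note that~\eqref{ylc} implies the Penrose inequality~\eqref{penrose} whenever $\kappa\geq1/(2r_h)$.

With axial symmetry, a related bound holds without any foliation hypothesis. Take the chart in~\eqref{af} such that $\eta=x^1\partial_2-x^2\partial_1$, and define
\begin{equation}\label{defl}
  \ell=\lim_{L\to\infty}\Big(L+M-\frac12\int_{\text{axis},\,|x|\leq L}N\,\td l\Big)\,,
\end{equation}
where $\td l$ is the $g$-length element. In spherical symmetry this is the $\ell\geq r_h$ of Sec.~\ref{sph}.

\begin{proposition}\label{prop1}
An axisymmetric black hole~\eqref{metric} that satisfies Einstein's equation and the NEC obeys
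\begin{equation}\label{axi}
  3M\geq\frac{\kappa\mathcal{A}}{4\pi}+\ell+\frac{1}{4\pi}\int_E\frac{Y^2}{N}|\nabla\omega|^2\,\td V\,.
\end{equation}
Equality holds for every nonextremal Kerr black hole.
\end{proposition}

To see this, use the standard relations $\Ric(e_\phi,e_\phi)=-\Delta\ln Y$ and $\nabla^2N(e_\phi,e_\phi)=\nabla N\cdot\nabla\ln Y$. Then~\eqref{substatic} with $e=e_\phi$ becomes
\begin{equation}\label{axidiv}
  \mathrm{div}(\nabla N-N\nabla\ln Y)=8\pi N\big[T(n,n)+T(e_\phi,e_\phi)\big]+\frac{Y^2}{N}|\nabla\omega|^2\,.
\end{equation}
Integrate over the region $|x|\leq L$ with a thin tube around the axis removed, and let the tube shrink. The outward flux through $\mathcal{H}$ is $-\kappa\mathcal{A}$. The flux through the tube tends to $2\pi\int N\,\td l$, because $|\nabla Y|\to1$ on the axis. By~\eqref{af}, the flux through $|x|=L$ is $4\pi M-4\pi(L-M)+o(1)$. The total tends to $12\pi M-\kappa\mathcal{A}-4\pi\ell$, which proves~\eqref{axi}, with equality in vacuum. For Kerr the three terms on the right of~\eqref{axi} are $r_+-M$, $r_+$ and $2r_-$.

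\section{Counterexample for dynamical black holes}\label{dyn}
We recall the second conjecture of Ref.~\cite{YLC}. A future outer trapping horizon (FOTH)~\cite{Hayward} is foliated by surfaces whose outgoing and infalling null normals $k$ and $l$ satisfy $\theta_{(k)}=0$, $\theta_{(l)}<0$ and $\mathcal{L}_l\theta_{(k)}<0$. The field $l$ is taken to be affinely parametrized, with unit energy at infinity, and $k\cdot l=-1$. The surface gravity is defined by
\begin{equation}\label{defkappa}
  \kappa=\theta_{(l)}^{-1}\mathcal{L}_l\theta_{(k)}\,.
\end{equation}
The conjecture concerns an outermost FOTH that has spherical sections $\Sigma$ and joins the event horizon in the far future. It asserts that Einstein's equation and the NEC imply
\begin{equation}\label{dynconj}
  3M\geq\sqrt{|\Sigma|/4\pi}+\frac{1}{4\pi}\int_\Sigma\kappa\,\td A\,,
\end{equation}
as well as the Penrose inequality. We show that~\eqref{dynconj} is false, and that it stays false if $3$ is replaced by any other constant.

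\begin{theorem}\label{thm3}
For each $M>0$ there is a family of smooth, spherically symmetric, asymptotically flat black hole spacetimes of ADM mass $M$ with the following properties. (1) The NEC, WEC and SEC hold everywhere. (2) The marginal round spheres form a single smooth FOTH, which is outermost and coincides at late times with the event horizon of an exact Schwarzschild region. (3) The FOTH contains a sphere whose area is the same for all members of the family, and whose surface gravity~\eqref{defkappa} is unbounded over the family.
\end{theorem}

We start from a dust shell falling into a black hole, and then apply a short pulse of pressure. Let $\mu(x)$ be smooth, with $\mu=M/2$ for $x\leq0$, with $\mu=M$ for $x\geq M$, and with $0<\mu'<3$ in between. On $t<x$ consider the Lema\^{\i}tre-Tolman-Bondi metric~\cite{Tolman}
\begin{equation}\label{ltb}
  \mathbf{g}_0=-\td t^2+R_x^2\,\td x^2+R^2\td\Omega^2\,,\qquad
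  R=\Big(\frac{9\mu}{2}\Big)^{1/3}(x-t)^{2/3}\,.
\end{equation}
Here $R_t=-\sqrt{2\mu/R}$ and $R_x=R\mu'/(3\mu)+\sqrt{2\mu/R}>0$. The source is dust with velocity $u=\partial_t$ and density $\rho=\mu'/(4\pi R^2R_x)$. The region $x\geq M$ is Schwarzschild with mass $M$.

Put $w=R_x^{-1}\partial_x$ and $e_\pm=u\pm w$. Then $e_\pm R=\pm1-\sqrt{2\mu/R}$. The marginal spheres thus lie on the curve $R=2\mu$, that is, $t=x-4\mu/3$. On this curve
\begin{equation}\label{foth0}
  e_-R=-2\,,\qquad e_-e_+R=-\frac{1}{2\mu}\,\frac{3-\mu'}{3+2\mu'}<0\,.
\end{equation}
So the curve describes a FOTH, which is the event horizon for $x\geq M$. Infalling rays satisfy $\td t/\td x=-R_x$, and $R_x$ grows sublinearly in $|t|$ toward the past. Traced backward, they therefore reach $x=M$ in finite time and continue to past null infinity. The normalized null fields are $l=\lambda e_-$ and $k=e_+/(2\lambda)$, with a smooth function $\lambda>0$.

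Fix a point $p=(t_0,x_0)$ of the FOTH with $0<x_0<M$. By~\eqref{foth0}, $p$ lies inside a small closed double-null rectangle $\mathcal{D}$ with the following properties. On $\mathcal{D}$ we have $\rho>0$, $e_-R<0$ and $e_-e_+R<0$. Along each infalling ray, $e_+R$ is positive where the ray enters $\mathcal{D}$ and negative where it leaves. Choose a smooth cutoff $\zeta\geq0$ that is supported in the interior of $\mathcal{D}$ and equals $1$ near $p$. We change only the area radius:
\begin{equation}\label{pert}
  \mathbf{g}=-\td t^2+R_x^2\,\td x^2+r^2\td\Omega^2\,,\qquad
  r=R-\epsilon\zeta\psi\,,\qquad
  \psi(t)=\sqrt{\delta^2+(t-t_0)^2}-\delta\,.
\end{equation}
For all $\delta>0$ we have $0\leq\psi\leq|t-t_0|$, $|\dot\psi|\leq1$ and $\ddot\psi>0$. Put $P=\epsilon\zeta\ddot\psi\geq0$, and let $\nabla_a$ and $\Box$ refer to the unchanged $(t,x)$ metric. Then
\begin{equation}\label{hess}
  r=R+O(\epsilon)\,,\qquad \nabla_ar=\nabla_aR+O(\epsilon)\,,\qquad
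  \nabla_a\nabla_br=\nabla_a\nabla_bR-Pu_au_b+O(\epsilon)\,.
\end{equation}
Here and below, the $O(\epsilon)$ terms are supported in $\mathcal{D}$ and are \textit{uniform in $\delta$}.

We first check the energy conditions. Let $\gamma$ be the metric of the spheres and let $R^{(2)}$ be the scalar curvature of the $(t,x)$ metric. The Einstein tensor of~\eqref{pert} is
\begin{equation}\label{einstein}
  G_{ab}=-\frac2r\nabla_a\nabla_br+\Big(\frac{2\Box r}{r}-\frac{1-\nabla^cr\nabla_cr}{r^2}\Big)\mathbf{g}_{ab}\,,\qquad
  G_{AB}=\Big(\frac{\Box r}{r}-\frac{R^{(2)}}{2}\Big)\gamma_{AB}\,.
\end{equation}
As in the conjecture, no particular matter model is required, and we define $T$ by Einstein's equation. Substituting~\eqref{hess} gives
\begin{equation}\label{stress}
  8\pi T=8\pi\rho\,u\otimes u+\frac{P}{r}\,(2w\otimes w+\gamma)+O(\epsilon)\,.
\end{equation}
The middle term is a nonnegative pressure with no energy density, so it satisfies the WEC and the SEC however large $P$ is. For every causal vector $X$ we obtain
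\begin{equation}
  T(X,X)\geq(\rho-C\epsilon)(u\cdot X)^2\,,\qquad
  \mathbf{R}(X,X)\geq(4\pi\rho-C\epsilon)(u\cdot X)^2
\end{equation}
on $\mathcal{D}$, with $C$ independent of $\delta$. Since $\rho$ has a positive minimum on $\mathcal{D}$, property (1) holds for small $\epsilon$ and all $\delta$.

Next we locate the horizon. On $\mathcal{D}$, again for small $\epsilon$ and all $\delta$,
\begin{equation}
  e_-r=e_-R+O(\epsilon)<0\,,\qquad e_-e_+r=e_-e_+R-P+O(\epsilon)<0\,.
\end{equation}
So $e_+r$ has exactly one zero on each infalling ray in $\mathcal{D}$, and this zero is simple. By the implicit function theorem the zeros form a smooth FOTH. It agrees with the old one near $\partial\mathcal{D}$, and nothing has changed outside $\mathcal{D}$. In the region outside this FOTH we have $e_+r>0$. No closed surface lying entirely in that region can have both null expansions nonpositive, whether or not it is round. Indeed, where the retarded time is smallest on such a surface, it touches an expanding outgoing null cone from inside, so one of its expansions is positive. This proves property (2).

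We now fix $\epsilon$ and let $\delta\to0$. The function $\lambda$ depends only on the $(t,x)$ metric and on the normalization at infinity, so it is unchanged. At $p$ we have $\psi=\dot\psi=0$ and $\ddot\psi=1/\delta$. Hence the sphere at $p$ is still marginal, and its radius is still $2\mu(x_0)$. Its surface gravity is
\begin{equation}
  \kappa=\frac{e_-e_+r}{2\lambda\,e_-r}\bigg|_p=\kappa_0+\frac{\epsilon}{4\lambda(p)\,\delta}\ \longrightarrow\ \infty\,,
\end{equation}
where $\kappa_0$ is its value for~\eqref{ltb}. This completes the proof of Theorem~\ref{thm3}.

Among the four standard energy conditions, only the DEC excludes this behavior in spherical symmetry. On a marginal sphere, the trace of the first equation in~\eqref{einstein} gives
\begin{equation}
  \kappa=\frac{1-8\pi r^2\,T(k,l)}{2r\,|l(r)|}\,.
\end{equation}
The Raychaudhuri equation gives $|l(r)|\geq1$ for rays that come from infinity. The DEC gives $T(k,l)\geq0$, so $\kappa r^2\leq r/2$, and~\eqref{dynconj} follows from the Penrose inequality. In the generalized Vaidya family, the NEC and asymptotic flatness already force $T(k,l)\geq0$. This is why the check in Ref.~\cite{YLC} found no violation.

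\section{Summary}
For static spherical black holes we have found everything that the NEC implies about the triple $(M,\mathcal{A},\kappa)$. The constraints are $M\geq\kappa\mathcal{A}/4\pi$ and $2M\geq\sqrt{\mathcal{A}/4\pi}$, each saturated only by Schwarzschild. Their sum is the inequality conjectured by Yang, Li and Cai. We have proved that inequality for all regularly foliated static or rotating black holes, a class that contains a neighborhood of every nonextremal spherical black hole. We have also shown that its dynamical version is false.

The stationary conjecture is not settled in full generality. When the horizon has a cut locus in the metric $N^2g$, the surfaces $\Sigma_\sigma$ develop creases, and we do not control their contribution to~\eqref{dm}. Without spherical symmetry, we obtain the Penrose inequality from the NEC only for regularly foliated black holes with $\kappa\geq1/(2r_h)$. Whether these restrictions can be removed, and whether~\eqref{smarr} follows from the NEC without symmetry, are left open.

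\end{document}
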